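# Exact ground states and the eutectoid line of the lattice-gas model for face-centered-cubic alkali fullerides

Claude

*Autonomous unpublished manuscript*

*The ordering of alkali ions in face-centered-cubic C₆₀ is studied in the screened Coulomb lattice gas of Udvardi and Szabó, with no truncation of the interaction and no choice of sublattices. If the shell radius of the molecule is at least 0.27 lattice constants, we prove that no arrangement of ions competes with the empty, NaCl, CaF₂ and BiF₃ structures. The stability thresholds are expressed through two Madelung constants. For radii of at least 0.312 lattice constants we also determine the lowest excitation and the low-temperature free energy near the triple points. This gives the asymptotic form of the eutectoid line of AC₆₀, including its prefactor.*

## I. INTRODUCTION

Alkali atoms intercalated into face-centered-cubic (FCC) C₆₀ occupy octahedral and tetrahedral voids and give their valence electrons to the molecules. The compounds AC₆₀, A₂C₆₀ and A₃C₆₀ correspond to filling the octahedral voids, the tetrahedral voids, or both. In the potassium system the first of these decomposes on cooling into C₆₀ and K₃C₆₀ [1].

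Fleming *et al.* [2] and Rabe *et al.* [3] compared the electrostatic energies of selected ordered structures. Udvardi and Szabó [4] turned this picture into a lattice gas, in which every ion is neutralized by its nearest molecules, and also adapted it to a body-centered host [5]. In the FCC case they obtained a ground-state map by comparing the ordered states on twelve sublattices. Their phase diagrams, including the eutectoid, rest on mean-field and cluster-variation approximations. The pair interaction has both signs and infinite range, so these calculations leave open whether larger superstructures have lower energy.

Ground states of finite-range models can be certified by splitting the energy into local terms that are minimized simultaneously [6,7]. For Coulomb systems one can instead minimize a Fourier transform, following Luttinger and Tisza [8]. Bétermin and Knüpfer [9] proved Born's conjecture on optimal lattice charges in this way. Neither method applies directly here. The range is infinite, and the competing structures involve two inequivalent wave vectors with different Coulomb energies.

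In the present work we bound the Coulomb kernel from below by a kernel with only first- and second-neighbor terms, which is exact at both wave vectors. The idea of a touching minorant is borrowed from linear-programming bounds for energy [10]. It proves the ground-state map of Ref. [4] among all configurations, and extends it to all shell radii $R\ge0.27a$, where $a$ is the lattice constant.

The same bound controls the excitations, and this allows us to derive the eutectoid line without a mean-field assumption. That the lowest excitations select among degenerate ground states is a principle due to Slawny [11] (see also Ref. [12]). We give a direct proof for the present power-law interaction.

The model is recalled in Sec. II and the short-range bound is derived in Sec. III. Sections IV and V treat the ground states and their excitations. The eutectoid is analyzed in Sec. VI, and Sec. VII contains the conclusions.

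## II. THE MODEL

Energies are measured in units of $e^2/\varepsilon a$ and lengths in units of $a/4$, and $k_B=1$. Molecules and voids together form the body-centered lattice
$$\Lambda=(2\mathbb Z)^3\cup[(2\mathbb Z)^3+(1,1,1)].$$
An even point is a molecule if its coordinate sum is divisible by 4, and an octahedral site otherwise. The odd points are the tetrahedral sites.

The *cage* of molecule $\alpha$ consists of the six octahedral sites $\alpha\pm2\mathbf e_k$ and the eight tetrahedral sites $\alpha+(\pm1,\pm1,\pm1)$. Let $\eta_i\in\{0,1\}$ be the occupations, and let $o_\alpha$ and $t_\alpha$ be their means over the two kinds of sites in the cage. The charges are $\rho_i=\eta_i$ and $\rho_\alpha=-(o_\alpha+2t_\alpha)$. Including the chemical potential, the Hamiltonian of Ref. [4] is
$$
H=\frac12\sum_{\mathbf r\ne\mathbf r'}\frac{4\rho_{\mathbf r}\rho_{\mathbf r'}}{|\mathbf r-\mathbf r'|}+\frac U2\sum_\alpha\rho_\alpha^2+\delta N_t-\mu N_A . \tag{1}
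$$
Here $U=a/R$, $\delta$ is the extra tetrahedral site energy ($\delta E_t$ in Ref. [4]), $N_t$ counts the tetrahedral ions and $N_A$ counts all ions.

The sum is taken over neutral groups, each consisting of an ion and its screening charges. This gives site energies and a pair interaction $V_{ij}$. The groups have no multipoles below the octupole, so $V_{ij}=O(r_{ij}^{-7})$.

We consider configurations with an arbitrary cubic period containing $N$ molecules, and let $H$ denote the energy per period. Define
$$
g(\mathbf q)=\int_0^\infty[F_s(\mathbf q)-1]\,d\tau,\qquad F_s(\mathbf q)=\sum_{\mathbf r\in\Lambda}e^{-sr^2+i\mathbf q\cdot\mathbf r},\qquad d\tau=\frac{4\,ds}{\sqrt{\pi s}} .
$$
Since $4/r=\int e^{-sr^2}d\tau$, the first term of Eq. (1) equals
$$
\frac1{8N}\sum_{\mathbf q\neq0}g(\mathbf q)\,|\hat\rho(\mathbf q)|^2 , \tag{2}
$$
where $\hat\rho(\mathbf q)=\sum\rho_{\mathbf r}e^{-i\mathbf q\cdot\mathbf r}$ is summed over a period and $\hat\rho(0)=0$. The integral may be exchanged with the sum over groups. Indeed, two distant groups interact through the Gaussian with strength $O(s^2e^{-sr^2/8})$, and the integral of this is $O(r^{-5})$.

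As in Ref. [4], $(\sigma_0,\sigma_1,\sigma_2)$ denotes the uniform state with the given occupations of the octahedral and the two tetrahedral sublattices. In these states $\hat\rho$ is supported on $\pm\mathbf q_1=\pm\frac\pi2(1,1,1)$ and $\mathbf q_2=(\pi,0,0)$. The values of $g$ there are the Madelung constants of NaCl and CsCl [13] in our units:
$$
M_1=-g(\mathbf q_1)=3.495129,\qquad M_2=-g(\mathbf q_2)=4.070723 .
$$
We write
$$
b=M_2-M_1=0.575594,\qquad w=M_1-U,\qquad h=\tfrac32U-2M_1-\mu .
$$
For $\sigma_1=\sigma_2=\sigma_t$, Eq. (2) gives the Coulomb energy $-M_1(\sigma_0+\sigma_t)^2-2M_2\sigma_t^2$ per molecule. With $\sigma_0,\sigma_t\in\{0,1\}$, the total energy per molecule becomes
$$
\mathcal G(\sigma_0,\sigma_t)=h\sigma_0+2(h+\delta-b)\sigma_t+w(\sigma_0-\sigma_t)^2 . \tag{3}
$$
These four states are C₆₀, AC₆₀, A₂C₆₀ and A₃C₆₀. The value $R=0.312a$ adopted in Ref. [4] gives $w=0.2900$.

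Any pair Hamiltonian can be written as $\sum_ih_i\eta_i-\frac12\sum_{i<j}V_{ij}(\eta_i-\eta_j)^2$. Comparison with Eq. (3) shows that $h_i=h$ on octahedral sites and $h_i=h+\delta-b$ on tetrahedral sites. Exchanging particles and holes is therefore an exact symmetry,
$$
\eta\to1-\eta,\qquad h\to-h,\qquad\delta\to2b-\delta , \tag{4}
$$
up to an additive constant in $H$. It maps the alkali content $x=N_A/N$ to $3-x$.

## III. SHORT-RANGE LOWER BOUND

Put $X_k=\cos q_k$ and $b'=b+3/5$. In this section we prove that for all $\mathbf q\ne0$ in the Brillouin zone
$$
g(\mathbf q)\ \ge\ \tilde g(\mathbf q):=-M_1+b'X_1X_2X_3+\tfrac15(X_1^2+X_2^2+X_3^2). \tag{5}
$$
Equality at $\pm\mathbf q_1$ and $\mathbf q_2$ is immediate. We first reduce the problem to the diagonal $X_1=X_2=X_3$, and then evaluate $g$ on that line.

Let $A(\cos q)$ and $B(\cos q)$ be the sums of $e^{-sn^2}\cos nq$ over even and odd integers $n$, respectively. Then $F_s=\prod_kA(X_k)+\prod_kB(X_k)$. By Jacobi's triple product,
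$$
A(X)+B(X)=A(0)\prod_{n\ge1}(1+a_nX),\qquad a_n=\frac1{\cosh(2n-1)s}.
$$
Thus the even function $A$ and the odd function $B$ have nonnegative Taylor coefficients, which we call $A_j$ and $B_j$. Set
$$
y_k=|X_k|,\qquad m=(y_1y_2y_3)^{1/3},\qquad\Gamma=\sum_ky_k^2-3m^2\ge0 .
$$
Suppose first that $X_1X_2X_3\le0$, so that $F_s=\prod A(y_k)-\prod B(y_k)$. By continuity we may take all $y_k>0$.

*Reduction for all $s$.* The function $\ln A$ is convex in $\ln y$. We show that $\ln(B/A)$ is concave in $\ln y$.

Let $\omega_n=2\operatorname{artanh}(a_ny)$, $\Omega=\sum\omega_n$ and $S=\sum\sinh\omega_n$. Then $B/A=\tanh(\Omega/2)$ and $d\omega_n/d\ln y=\sinh\omega_n$. Hence
$$
\frac{d^2\ln(B/A)}{d(\ln y)^2}=\frac1{\sinh\Omega}\sum_n\sinh\omega_n\,(\cosh\omega_n-S\coth\Omega).
$$
For $v\ge0$ we have $\cosh\omega\,\tanh(\omega+v)\le\sinh\omega+v$, because the two sides agree at $v=0$ and the left side has slope at most 1. Taking $v=\Omega-\omega_n$ gives $\cosh\omega_n\tanh\Omega\le S$. Every term of the sum is therefore nonpositive.

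Jensen's inequality, applied to both factors of $F_s=\prod A\,(1-\prod B/A)$, now yields
$$
F_s\ge A(m)^3-B(m)^3 . \tag{6}
$$

*Improvement for $s\ge1/2$.* Let $u=e^{-4s}\le e^{-2}$. Then $A_0\ge1-2u$ and $A_2\ge4u-16u^4$. Applying the arithmetic-geometric mean inequality to each symmetrized monomial gives
$$
\prod_kA(y_k)-A(m)^3\ge A_0^2A_2\,\Gamma\ge(4u-16u^2)\,\Gamma .
$$
The product formula for $\vartheta_2$ reads
$$
B(y)=B_1y\prod_{n\ge1}(1+\zeta_ny^2),\qquad\zeta_n=\frac{4u^{2n}}{(1-u^{2n})^2}.
$$
Since $\zeta y^2-\ln(1+\zeta y^2)$ is convex in $\ln y$, we have $\ln[\prod B(y_k)/B(m)^3]\le\Gamma\sum\zeta_n$. Moreover $B(1)\le1.2354$ and $\sum\zeta_n\le4u^2/(1-u^2)^3\le4.229u^2$. It follows that
$$
\prod_kB(y_k)-B(m)^3\le B(1)^3\,\Gamma\sum_n\zeta_n\le8u^2\,\Gamma .
$$
For $s\ge1/2$ we may thus add $(4u-24u^2)\Gamma$ to the right side of Eq. (6). The integral of the coefficient is
$$
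\int_{1/2}^\infty(4u-24u^2)\,d\tau=8\operatorname{erfc}\sqrt2-24\sqrt2\operatorname{erfc}2>0.205 .
$$
Writing $\varphi(X)$ for the value of $g$ at $X_1=X_2=X_3=X$, we obtain
$$
g(\mathbf q)\ge\varphi(-m)+\Gamma/5 . \tag{7}
$$

*The diagonal.* The points of $\Lambda$ with coordinate sum $n$ form a triangular lattice of cell area $4\sqrt3$, at distance $|n|/\sqrt3$ from the origin. Successive planes are shifted to the centers of the triangles.

Apply Poisson summation in each plane, with two-dimensional reciprocal vectors $\mathbf G$, and integrate over $s$. A vector $\mathbf G\ne0$ and a plane $n\ne0$ contribute $(2\pi/3\lambda)e^{-\lambda|n|}$ times a phase, where $\lambda=|\mathbf G|/\sqrt3$. The terms with $\mathbf G=0$ give $\sum_l4\pi/[3(q+2\pi l)^2]=(2\pi/3)/(1-X)$. The remainder of the plane $n=0$ does not depend on $q$. Summing the geometric series in $n$, we find
$$
\varphi(X)=\text{const}+\frac{2\pi}3\Big[\frac1{1-X}+\sum_{\mathbf G\ne0}\frac{k_{\mathbf G}(X)\sinh\lambda-1}{\lambda}\Big]. \tag{8}
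$$
Here $\lambda=\pi\sqrt{2j}/3$, with $j=j_1^2+j_1j_2+j_2^2$ and integer $j_1,j_2$. With $\kappa=\cosh\lambda>2$,
$$
k_{\mathbf G}=\frac1{\kappa-X}\quad(3\mid j),\qquad
k_{\mathbf G}=\frac{\kappa+X/2}{D(X)}\quad(3\nmid j),
$$
where $D(X)=X^2+\kappa X+\kappa^2-\frac34$. The series converges uniformly in a complex neighborhood of $[-1,0]$.

Define a linear operation $\mathcal Q$ by
$$
f(X)=f(0)+f'(0)X+f_3X^3+X^2(1+X)\,\mathcal Q[f](X),
$$
where the constant $f_3$ is chosen so that the last term vanishes at $X=-1$. For $f=\varphi$ we have $f(0)=-M_1$, $f'(0)=0$ and $f_3=b$. The derivative vanishes because $g$ is unchanged when any two $X_k$ change sign.

Direct division gives
$$
\mathcal Q\Big[\frac1{\kappa-X}\Big]=\frac{\kappa+1-X}{\kappa^2(\kappa+1)(\kappa-X)},\qquad
\mathcal Q\Big[\frac{\kappa+X/2}{D}\Big]=-\frac{n_0+n_1X(X+\kappa-1)}{2D(0)^2D(X)},
$$
with $n_0=\kappa(\kappa^2-\frac94)$ and $n_1=(n_0+\kappa^2+\frac34)/D(-1)$. On $[-1,0]$ the first expression is positive, and it is at least $3/4$ when $\kappa=1$. In the second, $X(X+\kappa-1)\le0$ and $D(X)\ge(\kappa-\frac12)^2$.

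A vector with $3\nmid j$ therefore lowers the value of $\mathcal Q$ on the bracket in Eq. (8) by at most
$$
\frac{\sinh\lambda}{\lambda}\,\frac{\kappa(\kappa^2-9/4)}{2(\kappa^2-3/4)^2(\kappa-1/2)^2}\ \le\ \frac2{\lambda(e^\lambda-1)^2}.
$$
The six vectors with $j=1$ have $\lambda=1.48096$ and $\kappa=2.31229$, and the left expression gives less than $0.436$ in total. For the others we use the right expression. The six with $j=4$ give less than $0.0121$, and the twelve with $j=7$ give less than $0.0026$. The rest have $j\ge13$ and lie on the hexagonal rings $n\ge4$, which contain $6n$ points with $j\ge3n^2/4$. They give less than $0.001$. Consequently
$$
\mathcal Q[\varphi]\ge\frac{2\pi}3(0.75-0.436-0.016)>\frac35 .
$$
This means that $\varphi(-m)\ge-M_1-bm^3+\frac35m^2(1-m)$. Together with Eq. (7), it proves Eq. (5) for $X_1X_2X_3\le0$.

*The other sign.* Changing $X_1X_2X_3$ from $-m^3$ to $m^3$ at fixed $y_k$ raises $\tilde g$ by $2b'm^3$. It raises $g$ by $2\int\prod B(y_k)\,d\tau\ge2m^3\int B_1^3\,d\tau$. For $s\ge1/2$ we have $B_1\ge2e^{-s}(1-3u^2)\ge1.89e^{-s}$, so
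$$
\int B_1^3\,d\tau\ge9\sqrt3\operatorname{erfc}\sqrt{3/2}>1.29>b' .
$$
This completes the proof of Eq. (5).

## IV. GROUND STATES

Replacing $g$ by $\tilde g$ in Eq. (2) cannot raise the energy of any configuration, and it leaves the energies of the uniform states unchanged. In real space $\tilde g$ has the on-site value $0.3-M_1$, the first-neighbor value $b'/8$ and the second-neighbor value $1/20$.

A cage contains 24 adjacent octahedral-tetrahedral pairs, each shared by three cages. It also contains 12 adjacent tetrahedral pairs, each shared by two. Hence $H\ge\sum_\alpha\Phi_\alpha$, where, dropping the index $\alpha$,
$$
\Phi=\tfrac12(0.3-w)(o+2t)^2-(o+2t)(b't+0.3\,o)+b'\langle\eta\eta\rangle_{ot}+0.3\langle\eta\eta\rangle_{tt}+\text{terms linear in }o,t .
$$
The brackets are averages over these two kinds of pairs.

Introduce the octahedral dipole $p_k=\frac12(\eta_{\alpha+2\mathbf e_k}-\eta_{\alpha-2\mathbf e_k})$. Expand the tetrahedral occupations, for $\mathbf n\in\{\pm1\}^3$, as
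$$
\eta_{\alpha+\mathbf n}=t+\mathbf d\cdot\mathbf n+d'_1n_2n_3+d'_2n_3n_1+d'_3n_1n_2+d''n_1n_2n_3 .
$$
Orthogonality and $\eta^2=\eta$ give
$$
o(1-o)\ge\tfrac13|\mathbf p|^2,\qquad t(1-t)=|\mathbf d|^2+|\mathbf d'|^2+d''^2,
$$
$$
\langle\eta\eta\rangle_{ot}=ot+\tfrac13\mathbf p\cdot\mathbf d,\qquad
\langle\eta\eta\rangle_{tt}=t^2+\tfrac13|\mathbf d|^2-\tfrac13|\mathbf d'|^2-d''^2 .
$$
After substitution, the coefficients of $o^2$, $t^2$ and $ot$ in $\Phi$ are $-\frac12(0.3+w)$, $-(2b+2w+0.3)$ and $-2w$. Writing $o^2=o-o(1-o)$, and likewise for $t^2$, we obtain
$$
\Phi=L(o,t)+\tfrac12(0.3+w)\,o(1-o)+\tfrac13b'\,\mathbf p\cdot\mathbf d+2(b+w)\,t(1-t)+0.4|\mathbf d|^2+0.2|\mathbf d'|^2 . \tag{9}
$$
The function $L$ is affine in each variable. Since the bound is exact for uniform states, $L$ takes the values (3) at the corners of the unit square. It is therefore an average of these four values, and $L\ge\mathcal G_{\min}$, their minimum.

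For $w\ge0$ we have $b'^2<6(0.3+w)(2b+2w+0.4)$. The terms following $L$ in Eq. (9) are then positive unless $o,t\in\{0,1\}$, in which case they vanish.

For $w<0$ we use $L-\frac23w\,\mathbf p\cdot\mathbf d$ in place of $L$. This is the average of $\mathcal G(\eta_i,\eta_j)$ over the 24 adjacent pairs, so it is also at least $\mathcal G_{\min}$. In the remaining terms $b'$ is replaced by $b'+2w$, and the positivity condition becomes
$$
6(0.3+w)(2b+2w+0.4)-(b'+2w)^2=8w^2+8.2048\,w+1.4101>0 .
$$
It holds for $-0.21\le w\le0$, and $R\ge0.27a$ implies $w>-0.21$.

Call a cage *bad* if its occupations differ from those of every state minimizing Eq. (3). A cage has only finitely many patterns, so we have proved the following.

**Result 1.** *Let $R\ge0.27a$. For every $\delta$ and $\mu$ there is a $\phi_0>0$ such that every configuration, of any period, satisfies*
$$
H\ge N\mathcal G_{\min}+\phi_0N_{\rm bad}. \tag{10}
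$$
*The periodic ground states are exactly those among $(0,0,0)$, $(1,0,0)$, $(0,1,1)$ and $(1,1,1)$ that minimize Eq. (3).*

The last statement holds because neighboring cages share both octahedral and tetrahedral sites, so neighboring good cages have the same pattern.

Since $V_{ij}$ is absolutely summable, repeating a large cube of any configuration periodically changes its energy by $o(N)$. No aperiodic arrangement can therefore have a lower energy density, and Eq. (10) also holds on average in every translation-invariant state.

The ground-state map now follows from Eq. (3). AC₆₀ is a ground state for some $\mu$ precisely when $\delta\ge\delta_+$, and A₂C₆₀ precisely when $\delta\le\delta_-$, where
$$
\delta_\pm=b\pm\max\big(\tfrac32w,\tfrac12w\big). \tag{11}
$$
For $R=0.312a$ these are the values $1.0106$ and $0.1406$ of Ref. [4].

An interval of $\delta$ with direct passage from C₆₀ to A₃C₆₀ requires $w>0$, that is, $R>a/M_1=0.2861a$. For $0.27a\le R<a/M_1$ and $|\delta-b|<|w|/2$, all four structures appear in succession as $\mu$ increases.

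Some restriction on $R$ is necessary. Occupy only the octahedral sites in every second (001) plane. At the even points $2(i,j,k)$ the charge is then
$$
\tfrac16(-1)^k-\tfrac13(-1)^{i+j}-\tfrac12(-1)^{i+j+k}.
$$
The simple cubic Coulomb sums for these three sign patterns are $-0.774386$, $-1.480390$ and $-1.747565$ [13]. The energy per molecule therefore exceeds the mean of those of C₆₀ and AC₆₀ by $0.50178-U/9$. For $R<0.2214a$ this is negative. At large $\delta$ and suitable $\mu$, this A$_{1/2}$C₆₀ superstructure then lies below all uniform states.

## V. LOW-LYING EXCITATIONS

From now on $R\ge0.312a$, so that $w\ge0.29$. Consider the triple point $\delta=\delta_+$, $\mu=\mu_+=U/2-M_1$, and denote its Hamiltonian by $H_+$. The states $(0,0,0)$, $(1,0,0)$ and $(1,1,1)$ have zero energy there, and $L=2wt(1-o)\ge0$.

An isolated octahedral group has energy $U/12-23/12+\sqrt2/3$. Adding one octahedral ion to $(0,0,0)$ therefore costs
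$$
\Delta=M_1-\frac{23}{12}+\frac{\sqrt2}3-\frac{5U}{12}=0.59356+\frac5{12}w , \tag{12}
$$
which is $0.7144$ for $R=0.312a$. By Eq. (3), the sum of $V_{ij}$ from an octahedral site is $-2\Delta$ over octahedral sites and $-2w$ over tetrahedral sites. An octahedral vacancy thus costs $\Delta$ in $(1,0,0)$ and $\Delta+2w$ in $(1,1,1)$.

Let $E(S)$ be the cost of reversing the occupations on a finite nonempty set $S$ in one of the three states. We show that
$$
E(S)\ge\Delta+0.04 \tag{13}
$$
except for the two single-site excitations of energy $\Delta$. Repeating the excitation with a period tending to infinity shows that $E(S)\ge\sum_\alpha\Phi_\alpha$.

Suppose first that $S$ contains a tetrahedral site. Take a highest and a lowest such site along a coordinate axis. The two cages above the former and the two below the latter have $0<t<1$, so that $t(1-t)\ge7/64$. Since $b'^2<2.4(0.3+w)$, Eq. (9) implies $\Phi\ge2(b+w)t(1-t)$ in every cage. Hence $E(S)\ge\frac78(b+w)>\Delta+0.04$.

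Suppose next that $S$ consists of $n$ octahedral sites. In $(0,0,0)$ and $(1,0,0)$ its cost is $n\Delta+\sum_{i<j\in S}V_{ij}$, and in $(1,1,1)$ the cost is larger by $2wn$. It suffices to treat the former case with $n\ge2$.

For small $n$ we bound the pair interaction. With $v_l=4/\sqrt l$, the two types of octahedral pairs that share a molecule have
$$
V_{(2,2,0)}=\tfrac U{18}+v_8-\tfrac23(v_4+v_{12}+v_{20})+\tfrac1{18}(8v_8+2v_{16}+5v_{24}+v_{32}+v_{40})=\tfrac U{18}-0.2443,
$$
$$
V_{(4,0,0)}=\tfrac U{36}+v_{16}-\tfrac13(v_4+4v_{20}+v_{36})+\tfrac1{36}(8v_8+6v_{16}+8v_{24}+4v_{32}+8v_{40}+v_{64})=\tfrac U{36}-0.1861 .
$$
The Legendre expansion of the potential of an octahedral group contains only even orders $l\ge4$. Its modulus at distance $r>2$ is thus at most $64/[r^3(r^2-4)]$. For any other pair, the second ion is at distance at least $\sqrt{24}$ and its screening charges are at distance at least $\sqrt{12}$, so $|V_{ij}|<0.23$.

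In all cases $V_{ij}\ge-1/4$. For $2\le n\le5$ this gives $E(S)-\Delta\ge(n-1)(\Delta-n/8)>0.08$.

For large $n$ we use Eq. (9). The quantity $36\sum_\alpha o_\alpha(1-o_\alpha)$ counts the octahedral bonds leaving $S$. Bonds of type $(2,2,0)$ are counted twice and bonds of type $(4,0,0)$ once. Every lattice line that meets $S$ carries at least two outgoing bonds.

By the Loomis–Whitney inequality [14], the numbers of such lines in three independent directions have product at least $n^2$, and hence sum at least $3n^{2/3}$. The three axes form one independent triple, and the six face diagonals can be split into two more. The count is therefore at least $30n^{2/3}$. For $n\ge6$,
$$
E(S)\ge\tfrac5{12}(0.3+w)\,n^{2/3}>\Delta+0.09 .
$$
This establishes Eq. (13).

## VI. EUTECTOID TRANSITION

Let $\beta=1/T$ and $z=e^{-\beta\Delta}$. We examine the neighborhood of the triple point on the scale
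$$
\delta=\delta_++\theta Tz,\qquad\mu=\mu_++\nu Tz .
$$
Then $\beta H=\beta H_++z(\theta N_t-\nu N_A)$. We shall prove that, as $T\to0$ and uniformly for bounded $\theta$ and $\nu$,
$$
\lim_{N\to\infty}\frac{\ln Z}N=z\big[\max\{1,\ 1+\nu,\ 3\nu-2\theta\}+o(1)\big]. \tag{14}
$$

The lower bound follows from the Gibbs variational principle. Start from $(0,0,0)$ or $(1,0,0)$ and reverse each octahedral site independently with probability $z$. These trial states give $z+O(\beta z^2)$ and $z(1+\nu)+O(\beta z^2)$, respectively. The perfect state $(1,1,1)$ gives $z(3\nu-2\theta)$.

For the upper bound, define bad cages and $\phi_0$ with respect to $H_+$. Fix an integer $K>\Delta/\phi_0$ and put $\ell=\lceil\beta\rceil$. Link two bad cages if their centers are within distance $\ell$, using the maximum norm. A connected component is called *small* if it has at most $K$ cages. The period is taken much larger than $K\ell$.

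*A small component is an excitation of a single ground state.* Consider the cube of half-side $\ell$ around a member of a small component $\gamma$. All bad cages in this cube belong to $\gamma$. Thus at most $K$ planes of molecules perpendicular to each axis contain a bad cage.

Within the cube, the other planes form a connected set of good cages, which share one pattern. The remaining molecules lie in boxes of side $O(K)$ adjoining these planes, and a box without bad cages has the same pattern. The cubes of linked members overlap in a box of side at least $\ell$, so for large $\ell$ their patterns agree.

Consequently, within distance $\ell/2$ of $\gamma$ the configuration coincides with one ground state, except on a nonempty set $S_\gamma$. This set lies within distance $O(K)$ of $\gamma$, so its size is bounded independently of $\beta$.

*Removal of the small components.* Reverse all the sets $S_\gamma$ and call the resulting configuration $\eta'$. Its bad cages are those of the large components. The interactions beyond distance $\ell/3$ from a site sum to $O(\ell^{-4})$, so
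$$
H_+(\eta)\ge H_+(\eta')+\sum_\gamma\big[E(S_\gamma)-O(\ell^{-4})\big].
$$
The error multiplied by $\beta$ tends to zero. The terms in $\theta$ and $\nu$ change the weight of each $S_\gamma$ only by a factor $e^{O(z)}$.

We now sum over the sets $S_\gamma$ at fixed $\eta'$, dropping their compatibility conditions. An excitation of energy $\Delta$ has weight at most $z[1+o(1)]$. It can occur only at an octahedral site whose six cages have $t'_\alpha=0$, and there are at most $\sum_\alpha(1-t'_\alpha)$ such sites.

By Eq. (13), any other excitation has weight $O(ze^{-0.04\beta})$. The number of its possible shapes is polynomial in $\ell$. The whole sum is therefore at most
$$
\exp\Big[z\sum_\alpha(1-t'_\alpha)+N\,o(z)\Big].
$$

*Summation over the large components.* Apart from $-\beta H_+(\eta')$ and the error $N\,o(z)$, the exponent is now
$$
z\sum_\alpha\big[1-t'_\alpha+\nu(o'_\alpha+2t'_\alpha)-2\theta t'_\alpha\big].
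$$
On a good cage the bracket equals one of the three entries of the maximum in Eq. (14). On a bad cage it is bounded.

If $\eta'$ has no bad cage, it is one of three states. Otherwise it is determined by its bad cages and their occupations, since these fix the pattern of every adjoining good region. The number of linked sets of $n$ cages containing a given cage, with their occupations, is at most $(C\ell^3)^n$ for a constant $C$. Using Eq. (10), we obtain
$$
Z\le3\exp\Big\{Nz\max\{1,1+\nu,3\nu-2\theta\}+N\,o(z)+N\sum_{n>K}(C'\ell^3e^{-\beta\phi_0})^n\Big\}.
$$
The last sum is $o(z)$ because $K\phi_0>\Delta$. This proves Eq. (14).

To interpret this formula, fix $\theta$ and an alkali content $0<x<3$. Take any translation-invariant equilibrium state with this content, at whatever chemical potential realizes it. Let $W_0$, $W_1$ and $W_3$ be the probabilities that a cage has the pattern of C₆₀, AC₆₀ and A₃C₆₀.

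Equilibrium densities are subgradients of the convex function on the left of Eq. (14) [15]. That equation shows that the content tends to 0 for sufficiently negative fixed $\nu$, and to 3 for sufficiently large fixed $\nu$. By monotonicity in $\mu$, the value of $\nu$ realizing $x$ stays bounded.

The entropy per molecule is at most $3\ln2$. The variational principle and Eq. (10) then show that a cage is bad with probability $O(T)$. Thus $x=W_1+3W_3+o(1)$, and the tetrahedral content is $2W_3+o(1)$.

Limits of subgradients are subgradients of the limiting maximum. The three entries of that maximum have affinely independent gradients in $(\nu,\theta)$. Hence a phase has zero limiting weight unless its entry is maximal.

For $\theta<-1/2$ the entry $1+\nu$ is never maximal. For $\theta>-1/2$ the other two entries are never maximal together. This determines all three weights.

**Result 2.** *Let $R\ge0.312a$, $0<x<3$ and $\delta=\delta_++\theta Te^{-\Delta/T}$. As $T\to0$, in every translation-invariant equilibrium state of content $x$,*
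$$
(W_0,W_1,W_3)\to
\begin{cases}
\big(1-\frac x3,\ 0,\ \frac x3\big), & \theta<-\frac12,\\[2pt]
(1-x,\ x,\ 0), & \theta>-\frac12,\ x\le1,\\[2pt]
\big(0,\ \frac{3-x}2,\ \frac{x-1}2\big), & \theta>-\frac12,\ x\ge1 .
\end{cases}
$$
*In this sense the eutectoid line is*
$$
\delta_+-\delta=\tfrac12\,T\,e^{-\Delta/T}\,[1+o(1)], \tag{15}
$$
*with $\delta_+$ and $\Delta$ given by Eqs. (11) and (12).*

By the symmetry (4), the eutectoid line of A₂C₆₀ obeys the same law, with $\delta-\delta_-$ on the left side.

The trial states used for the lower bound are three-sublattice product states. The mean-field free energy of Ref. [4] therefore also satisfies Eq. (14), and is asymptotically correct on this scale.

For $R=0.312a$ and $\delta=1$, the leading term of Eq. (15) gives $T\approx0.28$, compared with the mean-field value $0.250$ of Ref. [4]. We have no bound on the correction term at that temperature.

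## VII. SUMMARY AND CONCLUSIONS

We have determined the periodic ground states of the FCC fulleride lattice gas for all site energies, all chemical potentials and all shell radii $R\ge0.27a$. The proof retains the full Coulomb interaction and excludes superstructures of every period. It also shows that the NaCl and CsCl Madelung constants fix the whole ground-state map.

For $R\ge0.312a$ we have shown that AC₆₀ is stabilized by entropy slightly below its ground-state threshold. An octahedral vacancy in AC₆₀ costs exactly as much as an octahedral ion in C₆₀, while every excitation of A₃C₆₀ costs more. The homogeneous phase thus gains more free energy than the mixture into which it decomposes.

At low temperature the resulting range of $\delta$ is exponentially narrow, which gives a quantitative form to the narrow window noticed in Ref. [4]. Equivalently, the eutectoid temperature vanishes only logarithmically at the threshold, as $\Delta/\ln[1/(\delta_+-\delta)]$.

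Two questions remain open. First, the four-structure description fails for $R<0.2214a$, and our bound does not decide the interval $0.2214a\le R<0.27a$. This interval contains the alternative radius of 3.5 Å considered in Refs. [3,4]. Second, Result 2 locates the change of phase to relative accuracy $o(1)$ as $T\to0$. It does not establish a singularity of the free energy at a fixed temperature, and it does not describe the high-temperature parts of the phase diagrams.
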